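# A short proof of the weak Euler rate for nondegenerate Lévy-driven SDEs with Hölder coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mikulevičius and Zhang proved that the Euler scheme for an SDE with a nondegenerate $\alpha$-stable main part and $\beta$-Hölder coefficients has weak order $\min(\beta/\alpha,1)$, with a logarithmic loss when $\beta=\alpha$. We give a short, self-contained proof of the full theorem. It does not solve the Kolmogorov equation and uses no Schauder theory. One explicit formula shows that the worst error $N$ over a unit ball of test functions satisfies $N\le Cr(\delta)+N/2$, where $r(\delta)$ is the claimed rate.

## 1. The theorem

Fix $T>0$ and $\alpha\in(0,2]$. Let $(U,Z)$ be a Lévy process with respect to a filtration $(\mathcal F_t)$, with $U$ and $Z$ independent.

- $U$ is the symmetric stable process in $\mathbb R^d$ with Lévy measure $|y|^{-d-\alpha}dy$ if $\alpha<2$, and standard Brownian motion if $\alpha=2$.
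- $Z$ takes values in $\mathbb R^m$, and with $\chi(y)=\mathbf 1_{\{\alpha>1\}}\mathbf 1_{\{|y|\le1\}}$,
$$\mathbf E e^{i\xi\cdot Z_t}=\exp\Big(t\int\big[e^{i\xi\cdot y}-1-i\chi(y)\,\xi\cdot y\big]\pi(dy)\Big).$$

Let $X$ be any solution of
$$X_t=X_0+\int_0^t a(X_s)\,ds+\int_0^t b(X_{s-})\,dU_s+\int_0^tG(X_{s-})\,dZ_s,$$
where $a=0$ if $\alpha<1$. Take a partition of $[0,T]$ with steps at most $\delta\in(0,1)$, and let $\tau(t)$ be the last partition point not exceeding $t$. The Euler scheme is
$$Y_t=X_0+\int_0^t a(\bar Y_s)\,ds+\int_0^t b(\bar Y_s)\,dU_s+\int_0^tG(\bar Y_s)\,dZ_s,\qquad \bar Y_s=Y_{\tau(s)}.$$
This is the setting of [1]. The independence of $U$ and $Z$ is implicit there, in the form of the generator, and explicit in [3].

Write $s>0$ as $s=j+\sigma$, with $j$ an integer and $\sigma\in(0,1]$. The space $\tilde C^s$ consists of the functions whose derivatives of order at most $j$ are bounded and whose derivatives of order $j$ are $\sigma$-Hölder (Lipschitz if $\sigma=1$). The Hölder–Zygmund space $C^s\supset\tilde C^s$, with norm $|\cdot|_s$, differs only when $\sigma=1$. In that case the Lipschitz condition is replaced by $|v(x+h)+v(x-h)-2v(x)|\le C|h|$.

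**Theorem** (Mikulevičius–Zhang [1, Theorem 3]). *Let $0<\beta\le\mu<\alpha+\beta$. Assume that*
$$\int_{|y|\le1}|y|^\alpha\,\pi(dy)+\int_{|y|>1}|y|^\mu\,\pi(dy)<\infty,$$
$$a,b\in\tilde C^\beta,\qquad G\in\tilde C^{\beta/(\mu\wedge1)},\qquad \inf_x|\det b(x)|>0 .$$
*Then there is a constant $C$, independent of the partition and of $X_0$, such that for all $g\in C^{\alpha+\beta}$ and $f\in C^\beta$,*
$$|\mathbf Eg(Y_T)-\mathbf Eg(X_T)|\le C|g|_{\alpha+\beta}\,r(\delta),\tag{1}$$
$$\Big|\mathbf E\int_0^Tf(\bar Y_t)\,dt-\mathbf E\int_0^Tf(X_t)\,dt\Big|\le C|f|_\beta\,r(\delta),\tag{2}$$
*where*
$$r(\delta)=\begin{cases}\delta^{\beta/\alpha},&\beta<\alpha,\\ \delta(1+|\ln\delta|),&\beta=\alpha,\\ \delta,&\beta>\alpha.\end{cases}$$

The statement in [1] also assumes $\beta<3$. We do not need this.

## 2. Previous work and what is new

**Known results.** Mikulevičius and Platen [5] treated diffusions with Hölder coefficients. Mikulevičius and Zhang allowed a stable main part in [2, 3], proved the theorem above in [1], and treated a full regularity scale in [4]. All these proofs follow Talay's method (see [6]): solve the backward Kolmogorov equation in $C^{\alpha+\beta}$, then apply Itô's formula to the solution. I know of no earlier proof of the full theorem by another route.

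Littlewood–Paley theory has since given shorter proofs of Schauder estimates [7, 8]. Solvability is a separate step there, and the hypotheses differ. For example, [8] assumes $1/2<\alpha<2$, $\beta<\alpha\wedge1$ and $\alpha+\beta\notin\mathbb N$, and has no term $G\,dZ$.

Parametrix series give error bounds for densities, for Hölder diffusions [9] and for stable equations with smooth coefficients [10]. Better rates are known for additive noise [11, 12]. None of these results covers the theorem.

**What is new.** The contribution is the proof; the rates are those of [1]. The three technical parts of [1] are replaced as follows.

| In [1] | Here |
|---|---|
| Hölder estimates for the jump operator, in three ranges of $\beta$, each subdivided according to $\alpha$ (§3.2.1) | Lemmas 1 and 2, which separate the coefficient variable from the space variable |
| A one-step estimate by mollification, Komatsu's formula, a log-Lipschitz bound and interpolation (§§4.1–4.2) | A geometric sum (Lemma 3) |
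| Imported constant-coefficient Schauder theory, induction on $\beta$, a partition of unity, a priori estimates and the continuity method (§§3.1, 3.2.2) | One explicit formula (Lemma 4) |

The key observation is that freezing the coefficients at the *integration variable* preserves frequency localization exactly, however rough the coefficients are. The regularity of our approximate solution therefore follows from supremum bounds alone. The proof uses only Itô's formula, calculus and basic properties of the Fourier transform.

**Borrowed ideas.** Freezing at the integration variable is E. E. Levi's parametrix. Bass and Perkins [13] combined it with an inequality $\Theta\le\Theta/2$ to prove uniqueness for martingale problems, and our last step is a quantitative version of theirs. For additive noise, closing an inequality for the error in a dual norm is the method of [12], where it is credited to Bencheikh and Jourdain. Moment bounds for frequency-localized kernels are central in [7, 8]. Lemma 2 is a form of symbol smoothing [14]. Section 3 is classical, due to Bernstein and Jackson.

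## 3. Band-limited functions

Throughout, $\|\cdot\|$ is the supremum norm on $\mathbb R^d$, and $R,Q$ range over $\{1,2,4,\dots\}$. Constants implied by $\lesssim$ depend only on $d,m,T,\alpha,\beta,\mu,\pi,a,b,G$ and the order of smoothness involved.

Let $V_\ell$ be the space of bounded continuous functions whose Fourier transform is supported in $\{|\xi|\le\ell\}$. It is stable under translation, differentiation and integration in a parameter, and $V_\ell\cdot V_{\ell'}\subset V_{\ell+\ell'}$.

Fix a real even Schwartz function $\rho$ whose Fourier transform is supported in $\{|\xi|\le2\}$ and equals $1$ near $\{|\xi|\le1\}$. Put $\rho_\ell(x)=\ell^d\rho(\ell x)$. Then $u=\rho_\ell*u$ for $u\in V_\ell$. Differentiating gives Bernstein's inequality
$$\|D^ku\|\lesssim\ell^k\|u\|,\qquad u\in V_\ell.\tag{3}$$

For bounded continuous $f$ and $s>0$, we work with the norm
$$\|f\|_s=\|f\|+\sup_RR^s\|f-\rho_R*f\|.$$
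We need three facts about it.

**(a) Blocks.** Put $f_1=\rho_1*f$, and $f_R=\rho_R*f-\rho_{R/2}*f$ for $R\ge2$. If $\|f\|_s<\infty$, then directly from the definitions,
$$f=\sum_Rf_R\ \text{ uniformly},\qquad f_R\in V_{2R},\qquad\|f_R\|\lesssim R^{-s}\|f\|_s.$$
For $R\ge2$, the Fourier transform of $f_R$ is supported in $\{R/2\le|\xi|\le2R\}$.

**(b) Approximation.** *If $\|f\|\le K$, and for each $Q$ some $v\in V_{8Q}$ satisfies $\|f-v\|\le KQ^{-s}$, then $\|f\|_s\lesssim K$.*

Indeed, $f-\rho_{8Q}*f=(f-v)-\rho_{8Q}*(f-v)$. The values $R=1,2,4$ are covered by $\|f\|\le K$.

**(c) Jackson's inequality.** $\|f\|_s\lesssim|f|_s$.

To see this, let $\Delta_hf=f(\cdot+h)-f$ and $s=j+\sigma$ as above. Since $\Delta_h^jf$ is an average of translates of $(h\cdot\nabla)^jf$, we have $\|\Delta_h^{j+2}f\|\lesssim|h|^s|f|_s$. Hence $\int\rho(y)\Delta^{j+2}_{y/Q}f\,dy$ has supremum norm $\lesssim Q^{-s}|f|_s$. This integral equals $\pm f$ plus a linear combination of the functions $\rho_{Q/k}*f\in V_{2Q}$, $1\le k\le j+2$. Now apply (b).

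## 4. The generator

The generator with coefficients frozen at $z$ is $L_z=A_z+B_z$, where
$$A_zu(x)=a(z)\cdot\nabla u(x)+\frac12\int\big[u(x+b(z)y)+u(x-b(z)y)-2u(x)\big]\frac{dy}{|y|^{d+\alpha}},$$
$$B_zu(x)=\int\big[u(x+G(z)y)-u(x)-\chi(y)\nabla u(x)\cdot G(z)y\big]\,\pi(dy).$$
For $\alpha=2$, the second term of $A_z$ is replaced by $\frac12\operatorname{tr}\big(b(z)b(z)^\top D^2u(x)\big)$.

For fixed $z$, both operators preserve each $V_\ell$. The operator $A_z$ multiplies $e^{i\xi\cdot x}$ by $-\psi(z,\xi)$, where
$$\psi(z,\xi)=c_0|b(z)^\top\xi|^\alpha-i\,a(z)\cdot\xi,\qquad c_0=c_0(d,\alpha)>0.$$
We write $Lu(x)=L_zu(x)|_{z=x}$ and put
$$\kappa=\max(\alpha,\mu),\qquad\text{so that}\quad\kappa<\alpha+\beta.$$

**Lemma 1 (one block).** *There is a sequence $\varepsilon_R\to0$ such that for all $u\in V_{4R}$,*
$$\sup_z\|A_zu\|\lesssim R^\alpha\|u\|,\qquad\sup_z\|B_zu\|\lesssim\varepsilon_RR^\alpha\|u\|,\tag{4}$$
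$$\sup_x\big|z\mapsto L_zu(x)\big|_\beta\lesssim R^\kappa\|u\|.\tag{5}$$

*Proof.* Let $\|u\|=1$ and fix $x$.

*The operator $A$.* For $\alpha<2$, a change of variable turns the integral in $A_z$ into
$$\int\big[u(x+y)+u(x-y)-2u(x)\big]\frac{\omega(z,y)\,dy}{|y|^{d+\alpha}},\qquad\omega(z,y)=\frac{|y|^{d+\alpha}}{|\det b(z)|\,|b(z)^{-1}y|^{d+\alpha}}.$$
Since $b$ takes values in a compact set of invertible matrices, $\omega(\cdot,y)$ is bounded in $\tilde C^\beta$ uniformly in $y$. By (3), the bracket is $O(\min(1,R^2|y|^2))$, and this integrates to $O(R^\alpha)$ against $|y|^{-d-\alpha}dy$.

For $\alpha=2$, use $\|D^2u\|\lesssim R^2$ instead. The drift is present only when $\alpha\ge1$, and then $\|\nabla u\|\lesssim R\le R^\alpha$. Thus $z\mapsto A_zu(x)$ has $\tilde C^\beta$ norm $\lesssim R^\alpha$, which gives both bounds for $A$.

*The operator $B$.* Let $\mathcal M$ be a ball of matrices, centred at $0$, that contains the range of $G$. Then $B_zu(x)=\int\phi_y(G(z))\,\pi(dy)$, where
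$$\phi_y(M)=u(x+My)-u(x)-\chi(y)\nabla u(x)\cdot My,\qquad M\in\mathcal M.$$
Put $q=R|y|$ and $n=\lceil\alpha\rceil$, so that $n-1<\alpha\le n$.

By (3), the $k$-th derivatives of $M\mapsto u(x+My)$ are $O(q^k)$. For $q\ge1$, this function therefore has $\tilde C^\mu$ norm $O(q^\mu)$. For $|y|\le1$, $\phi_y$ is this function minus its Taylor polynomial of degree $n-1$ at $M=0$. Hence, up to constants, we have the following bounds:
$$\begin{array}{c|c|l}
&\ \sup_{\mathcal M}|\phi_y|\ &\ \|\phi_y\|_{\tilde C^\mu(\mathcal M)}\\ \hline
|y|\le1/R&q^n&\ q^n\le R^\kappa|y|^\alpha\\
1/R<|y|\le1&q^{n-1}&\ q^\mu+q^{n-1}\le2q^\kappa\le2R^\kappa|y|^\alpha\\
|y|>1&1&\ q^\mu\le R^\kappa|y|^\mu
\end{array}$$

The middle column gives (4) with
$$\varepsilon_R=\int_{|y|\le1}R^{-\alpha}\min(q^n,q^{n-1})\,\pi(dy)+R^{-\alpha}\pi(\{|y|>1\}).$$
The integrand is at most $|y|^\alpha$ and at most $R^{n-1-\alpha}$. So $\varepsilon_R\to0$ by dominated convergence.

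The last column and the moment assumption give $\int\|\phi_y\|_{\tilde C^\mu(\mathcal M)}\,\pi(dy)\lesssim R^\kappa$. Then (5) follows from the composition bound
$$\|\phi\circ G\|_{\tilde C^\beta}\lesssim\|\phi\|_{\tilde C^\mu(\mathcal M)}.$$
For $\beta\le1$, this bound holds because the Hölder exponents $\mu\wedge1$ of $\phi$ and $\beta/(\mu\wedge1)\le1$ of $G$ multiply to $\beta$. For $\beta>1$, both $\phi$ and $G$ lie in $\tilde C^\beta$, and it is the chain rule. ∎

The function $Lu$ need not be band-limited when $u$ is. The next lemma deals with this.

**Lemma 2 (summing blocks).** *Let $u_R,v_R\in V_{4R}$ and $h_R=Lu_R+v_R$. Suppose that*
$$K:=\sup_RR^\beta\|h_R\|+\sum_RR^\kappa\|u_R\|<\infty.$$
*Then $h=\sum_Rh_R$ converges uniformly and $\|h\|_\beta\lesssim K$.*

*Proof.* Uniform convergence and $\|h\|\lesssim K$ are clear. Fix $Q$. For $R\le Q$, smooth in the coefficient variable only:
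$$\tilde h_R(x)=\int\rho_Q(x-z)\,L_zu_R(x)\,dz+v_R(x).$$
For each $z$ the integrand lies in $V_{2Q}\cdot V_{4R}$, so $\tilde h_R\in V_{6Q}$.

For fixed $x$, put $\Phi(z)=L_zu_R(x)$. By (c) and (5),
$$|h_R(x)-\tilde h_R(x)|=|(\Phi-\rho_Q*\Phi)(x)|\lesssim Q^{-\beta}R^\kappa\|u_R\|.$$
Therefore
$$\Big\|h-\sum_{R\le Q}\tilde h_R\Big\|\lesssim Q^{-\beta}\sum_{R\le Q}R^\kappa\|u_R\|+\sum_{R>Q}\|h_R\|\lesssim KQ^{-\beta},$$
and (b) applies. ∎

## 5. The one-step estimate

For a bounded continuous function $f$ on $[0,T]\times\mathbb R^d$, define the error
$$\mathcal E(f)=\mathbf E\int_0^T\big[f(t,\bar Y_t)-f(t,X_t)\big]\,dt.$$
Call a family $(u_R)$ of functions on $[0,T]\times\mathbb R^d$ *$K$-admissible* if $u_R$ and $\partial_tu_R$ are continuous and, for all $t$ and $R$,
$$u_R(t),\ \partial_tu_R(t)\in V_{4R},\qquad\|\partial_tu_R(t)\|+R^\alpha\|u_R(t)\|\le KR^{-\beta}.$$

**Lemma 3.** *Let $(u_R)$ be $K$-admissible. Put $u=\sum_Ru_R$ and $F=\sum_R(\partial_t+L)u_R$. Then*
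$$\big|\mathbf Eu(T,Y_T)-\mathbf Eu(T,X_T)-\mathcal E(F)\big|\lesssim K\,r(\delta).$$

*Proof.* Take $K=1$. Both series converge uniformly, by (4). Fix $R$ and put $v^z=(\partial_t+L_z)u_R$. Then $v^z(t)\in V_{4R}$ and $\|v^z(t)\|\lesssim R^{-\beta}$.

The function $u_R$ is smooth in $x$, with bounded continuous derivatives. Apply Itô's formula to $u_R(t,Y_t)$ and to $u_R(t,X_t)$, and subtract. Since $Y_0=X_0$,
$$\mathbf Eu_R(T,Y_T)-\mathbf Eu_R(T,X_T)-\mathcal E\big((\partial_t+L)u_R\big)=\int_0^T\mathbf E\big[v^{\bar Y_t}(t,Y_t)-v^{\bar Y_t}(t,\bar Y_t)\big]\,dt.$$

Fix $t$ and condition on $\mathcal F_{\tau(t)}$. Then $z=\bar Y_t$ is constant, and on $[\tau(t),t]$ the scheme is a Lévy process with generator $L_z$, started at $z$. By Itô's formula and (4), the conditional expectation of the bracket has absolute value at most
$$\delta\|L_zv^z(t)\|\lesssim\delta R^{\alpha-\beta}.$$
It is also at most $2\|v^z(t)\|\lesssim R^{-\beta}$. Summing over $R$ gives the bound
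$$\delta\sum_{R\le\delta^{-1/\alpha}}R^{\alpha-\beta}+\sum_{R>\delta^{-1/\alpha}}R^{-\beta}\lesssim r(\delta).\qquad∎$$

## 6. An explicit approximate solution

For $\lambda\ge1$, let $\mathcal H_\lambda$ be the set of continuous functions $f$ on $[0,T]\times\mathbb R^d$ with $\|f(t)\|_\beta\le e^{-\lambda t}$ for all $t$.

**Lemma 4.** *There are constants $\lambda$ and $K$ with the following property. For every $f\in\mathcal H_\lambda$ there is a $K$-admissible family $(u_R)$ with $u_R(T)=0$ and*
$$h:=f+\sum_R(\partial_t+L)u_R\in\tfrac12\mathcal H_\lambda.$$

*Proof.* The implied constants in this proof do not depend on $\lambda$. All operators act on the variable $x$.

*Step 1: the kernel.* Fix a real even $\eta\in C_c^\infty(\{1/4<|\xi|<4\})$ that equals $1$ near $\{1/2\le|\xi|\le2\}$. For $R\ge2$ and $t\ge0$, put
$$p_R(t,x,w)=(2\pi)^{-d}\int e^{i(x-w)\cdot\xi-t\psi(w,\xi)}\,\eta(\xi/R)\,d\xi.$$
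This kernel is real, lies in $V_{4R}$ as a function of $x$, and satisfies $\partial_tp_R=A_wp_R$. Let $\gamma=\beta\wedge1$. We claim that for some $c>0$,
$$|D_x^kp_R|\lesssim R^k\Gamma,\qquad|A_zp_R|\lesssim R^\alpha\Gamma,\qquad|(A_z-A_w)p_R|\lesssim|z-w|^\gamma R^\alpha\Gamma,\tag{6}$$
where $k\ge0$ and
$$\Gamma=e^{-ctR^\alpha}R^d(1+R|x-w|)^{-d-2}.$$

To prove this, substitute $\xi=R\zeta$. Then $\psi(w,\xi)=R^\alpha\psi_R(w,\zeta)$, with
$$\psi_R(w,\zeta)=c_0|b(w)^\top\zeta|^\alpha-iR^{1-\alpha}a(w)\cdot\zeta.$$
On the support of $\eta$, nondegeneracy gives $\operatorname{Re}\psi_R\ge2c$ for some $c>0$. On that set, $\psi_R$ and each of its $\zeta$-derivatives are bounded and $\gamma$-Hölder in $w$. These bounds are uniform in $R$, because $a=0$ when $\alpha<1$. Hence
$$\big|D_\zeta^ke^{-tR^\alpha\psi_R}\big|\lesssim(1+tR^\alpha)^ke^{-2ctR^\alpha}\lesssim e^{-ctR^\alpha}.$$
Applying $\nabla_x$ or $A_z$ to $p_R$ multiplies the integrand by $iR\zeta$ or $-R^\alpha\psi_R(z,\zeta)$, respectively. Now (6) follows by bounding the integral directly when $R|x-w|\le1$, and by integrating by parts $d+2$ times in $\zeta$ otherwise.

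*Step 2: the formula.* Let $f_R(t)$ be the blocks of $f(t)$ from (a), so that $\|f_R(t)\|\lesssim e^{-\lambda t}R^{-\beta}$. Define $u_1(t,x)=\int_t^Tf_1(s,x)\,ds$, and for $R\ge2$ define
$$u_R(t,x)=\int_t^T\!\!\int p_R(s-t,x,w)\,f_R(s,w)\,dw\,ds.$$
The bounds (6) justify differentiating and applying $A_z$ under the integral. The functions $u_R$ and $\partial_tu_R$ are continuous and lie in $V_{4R}$ for each $t$, and $u_R(T)=0$.

Put $h_R=f_R+(\partial_t+L)u_R$, a continuous function. Then $h_1=Lu_1$. For $R\ge2$, the choice of $\eta$ gives $\int p_R(0,x,w)f_R(t,w)\,dw=f_R(t,x)$. Together with $\partial_tp_R=A_wp_R$, this yields
$$h_R(t,x)=\Big[B_zu_R(t,x)+\int_t^T\!\!\int(A_z-A_w)p_R(s-t,x,w)\,f_R(s,w)\,dw\,ds\Big]_{z=x}.\tag{7}$$

*Step 3: the bounds.* Put $\theta_R=R^\alpha/(\lambda+R^\alpha)$. We have
$$\int_t^Te^{-c(s-t)R^\alpha}\|f_R(s)\|\,ds\lesssim e^{-\lambda t}R^{-\alpha-\beta}\theta_R,\qquad\int\frac{|x-w|^\gamma R^d\,dw}{(1+R|x-w|)^{d+2}}\lesssim R^{-\gamma}.$$
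So (4), (6) and (7) give
$$\|u_R(t)\|\lesssim e^{-\lambda t}R^{-\alpha-\beta}\theta_R,\qquad\|h_R(t)\|\lesssim e^{-\lambda t}R^{-\beta}(\varepsilon_R+R^{-\gamma})\,\theta_R.$$
These bounds also hold for $R=1$, because $\|h_1(t)\|\lesssim\|u_1(t)\|\lesssim e^{-\lambda t}/\lambda$.

From $\partial_tu_R=h_R-f_R-Lu_R$ we get $\|\partial_tu_R(t)\|\lesssim R^{-\beta}$. Thus $(u_R)$ is $K$-admissible, with $K$ independent of $f$ and $\lambda$.

Finally, $h=\sum_Rh_R$ is continuous by uniform convergence. Lemma 2, with $v_R=f_R(t)+\partial_tu_R(t)$, gives
$$e^{\lambda t}\|h(t)\|_\beta\lesssim\sup_R\,(\varepsilon_R+R^{-\gamma})\,\theta_R+\sum_RR^{\kappa-\alpha-\beta}\,\theta_R.$$
Here $0\le\theta_R\le1$, and $\theta_R\to0$ as $\lambda\to\infty$ for each fixed $R$. Since $\varepsilon_R+R^{-\gamma}\to0$ as $R\to\infty$ and $\kappa<\alpha+\beta$, both terms on the right tend to $0$ as $\lambda\to\infty$. They do not depend on $f$ or $t$. So a large enough $\lambda$ gives $h\in\frac12\mathcal H_\lambda$ for every $f\in\mathcal H_\lambda$. ∎

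## 7. Proof of the theorem

Take $\lambda$ from Lemma 4 and set
$$N=\sup_{f\in\mathcal H_\lambda}|\mathcal E(f)|.$$
Functions in $\mathcal H_\lambda$ are bounded by $1$, so $N\le2T<\infty$.

Let $f\in\mathcal H_\lambda$. By Lemma 4, $f=h-F$, where $h\in\frac12\mathcal H_\lambda$ and $F=\sum_R(\partial_t+L)u_R$. Then $|\mathcal E(h)|\le N/2$. Since $u_R(T)=0$, Lemma 3 gives $|\mathcal E(F)|\le Cr(\delta)$. Taking the supremum over $f$,
$$N\le Cr(\delta)+\tfrac12N,\qquad\text{hence}\qquad N\le2Cr(\delta).$$

If $f$ does not depend on time and $0<\|f\|_\beta<\infty$, then $e^{-\lambda T}f/\|f\|_\beta\in\mathcal H_\lambda$. Therefore
$$|\mathcal E(f)|\lesssim\|f\|_\beta\,r(\delta).\tag{8}$$
By (c), this proves (2).

For (1), let $|g|_{\alpha+\beta}\le1$. By (a) and (c), the blocks of $g$ satisfy $\|g_R\|\lesssim R^{-\alpha-\beta}$. So the time-independent family $(g_R)$ is $K$-admissible with $K\lesssim1$. By (4) and Lemma 2 with $v_R=0$, the function $F=\sum_RLg_R$ satisfies $\|F\|_\beta\lesssim1$. Lemma 3 and (8) now give
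$$|\mathbf Eg(Y_T)-\mathbf Eg(X_T)|\lesssim r(\delta)+|\mathcal E(F)|\lesssim r(\delta).$$
This proves (1). ∎
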